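\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\pD}{\partial D}
\newcommand{\cE}{\mathcal E}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The second term in the enclosure method and the extraction of an
obstacle and both boundary coefficients from a single reflected wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wave equation outside an obstacle with $C^2$-boundary under the
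condition $\partial_\nu u-\gamma\partial_tu-\beta u=0$, where $\gamma\ge0$ and
$\beta$ are bounded. One wave is emitted from a ball and is observed for a
finite time. We obtain:

(i) the first two terms of the indicator function of the enclosure method, for
back-scattering and bistatic data, with no assumption on the set of first
reflection points and no further restriction on the values of $\gamma$. The
modulus of continuity of $\gamma$ is assumed to be $o(t^{1/2})$, and the formula
can fail if it is only $O(t^{1/2})$;

(ii) formulae for both $\gamma$ and $\beta$ at almost every point near a first
reflection point, valid for all bounded measurable coefficients;

(iii) a formula for the surface near the first reflection points, valid for
every obstacle and all but countably many positions of the source.

For (ii) and (iii) the wave is needed only on a sphere, and the condition on the
observation time is optimal. Result (i) extends and corrects a theorem of
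Ikehata for $\gamma\equiv0$.

\noindent AMS: 35R30, 35L05, 35J05
\end{abstract}

\section{Introduction}

A pulse is emitted near an unknown body, and the echo is recorded for a limited
time. One would like to read from this one record both the shape of the body and
the state of its surface. We study this question in the formulation of Ikehata
\cite{I14}.

Let $D\subset\mathbb R^3$ be a nonempty bounded open set with $C^2$-boundary and
outward unit normal $\nu$. Put $\Omega=\mathbb R^3\setminus\overline D$. Let
$\gamma,\beta\in L^\infty(\pD)$ be real, with $\gamma\ge0$. Let $B=B_\eta(p)$ be
an open ball with $\overline B\subset\Omega$. We denote by
$u\in C([0,T];H^1(\Omega))\cap C^1([0,T];L^2(\Omega))$ the weak solution (see
\cite{DL,I12}) of
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\triangle u=0&\text{in }\Omega\times\,]0,T[,\\
u(\cdot,0)=0,\quad\partial_tu(\cdot,0)=\chi_B&\text{in }\Omega,\\
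\partial_\nu u-\gamma\partial_tu-\beta u=0&\text{on }\pD\times\,]0,T[.
\end{cases}
\end{equation}
Put $d=\dist(p,\pD)$. The elements of $\Lambda(p)=\{q\in\pD:|q-p|=d\}$ are called
the \emph{first reflection points}.

\medskip
\noindent\textbf{Problem} (\cite{I14}, Problems I and II). Observe $u$ for $0<t<T$
on $B$, or on a sphere $\partial B_R(p)$ with $0<R<d$.

(i) With $D$, $\gamma$ and $\beta$ unknown, find information about $D$.

(ii) Given $q\in\Lambda(p)$ and the surface near $q$, find $\gamma(q)$ and
$\beta(q)$.
\medskip

The enclosure method works with the functions
\[
w(x,\tau)=\int_0^Te^{-\tau t}u(x,t)\,dt,\qquad
v(x,\tau)=\frac1{4\pi}\int_B\frac{e^{-\tau|x-y|}}{|x-y|}\,dy,
\]
and with the behaviour of the \emph{indicator function} $\int_B(w-v)dx$ as
$\tau\to\infty$. The closest earlier results are the following. All of them
assume $T>2\dist(D,B)$.

$\bullet$ If $\gamma\le1-C$ or $\gamma\ge1+C$ on $\pD$ with $C>0$, the indicator
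function gives $d$ \cite{I12}.

$\bullet$ Suppose that $\Lambda(p)$ consists of finitely many nondegenerate
minima of $|y-p|$. The leading term was found in \cite{I14} for $\gamma\equiv0$,
and in \cite{I17} for $\beta\equiv0$ and $\gamma\in C^2$ bounded away from $0$
and $1$. In both papers $\pD$ is $C^3$. M.~Kawashita and W.~Kawashita \cite{KK}
obtained the leading term for $\pD\in C^4$, $\beta\in L^\infty$ and
$\gamma\in C^2$ bounded away from $1$. They also allow sound-soft components and
more general sources.

$\bullet$ The leading term does not contain $\beta$. A second term is stated in
Theorem 1.2 of \cite{I14}, the main result of that paper, for $\gamma\equiv0$,
$\pD\in C^5$, $\beta\in C^2$ and finite nondegenerate $\Lambda(p)$.

To single out one point of $\Lambda(p)$, the procedures of \cite{I14,I17} emit
new waves. The complete answer to (ii) is left open in \cite{I14}. So is the case
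of \emph{bistatic} data, where the wave is observed away from the source; for a
sound-soft obstacle that case was treated in \cite{I13}.

We first give the second term in the bistatic setting. Let $B'=B_{\eta'}(p')$
satisfy $\overline{B'}\subset\Omega$, and assume that the segment $[p,p']$ does
not meet $\overline D$. The choice $B'=B$ is allowed. We normalize the indicator
function as
\[
I(\tau;B')=\frac1{m_\eta m_{\eta'}}\int_{B'}(w-v)\,dx,
\]
where
\begin{equation}\label{m}
m_\eta=\frac{\tau\eta\cosh\tau\eta-\sinh\tau\eta}{\tau^3}
=\frac{e^{\tau\eta}}{2\tau^2}\Bigl(\eta-\frac1\tau+O(e^{-2\tau\eta})\Bigr).
\end{equation}
Let $\nabla_T$ be the gradient on $\pD$, let $S=-d\nu$ be the shape operator and
let $H=\frac12\tr S$. For $y\in\pD$ put
\[
r=|y-p|,\quad G=\frac{e^{-\tau r}}r,\quad\mu=\frac{(p-y)\cdot\nu}r,\quad
\xi=\nabla_Tr,
\]
so that $\mu^2+|\xi|^2=1$. A prime on any such symbol means that $p$ is replaced
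by $p'$. Let $\ell$ be the minimum of $\Phi=r+r'$ on $\pD$, and let
$\Lambda(p,p')$ be the set where it is attained. On this set $\mu=\mu'>0$ (Lemma
\ref{geom}). Fix a neighbourhood $\Gamma\subset\pD$ of $\Lambda(p,p')$ on which
$\mu$ and $\mu'$ have a positive lower bound, and write
\[
M=M(\tau)=\int_{\pD}GG'\,dS,\qquad\av F=\frac1M\int_\Gamma F\,GG'\,dS.
\]
On $\Gamma$ define
\begin{gather*}
A=\frac{\mu-\gamma}{\mu+\gamma},\qquad
\kappa=\frac12\Bigl(\frac1r+\frac1{r'}\Bigr),\qquad
a_0=\mu'\,\frac{\mu-\gamma}{\mu'+\gamma}+\mu\,\frac{\mu'-\gamma}{\mu+\gamma},\\
a_1=\mu\kappa(1+2A-A^2)+A^2\Bigl(2H+\frac{S\xi\cdot\xi}{\mu^2}\Bigr)
+\frac{A(1-A^2)}{2\mu^2}\bigl(\mu\kappa|\xi|^2-S\xi\cdot\xi\bigr).
\end{gather*}

\begin{theorem}\label{main}
Let $T>\ell-\eta-\eta'$.

{\rm(i)} Assume that $|\gamma(y)-\gamma(z)|=o(|y-z|^{1/2})$ as $|y-z|\to0$,
uniformly on $\Gamma$. Then, as $\tau\to\infty$,
\begin{equation}\label{two}
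\frac{I(\tau;B')}{M(\tau)}=\tau\av{a_0}+\av{a_1-(1+A)^2\beta}+o(1).
\end{equation}
If $\gamma\in C^{0,\alpha}(\Gamma)$ with $1/2\le\alpha\le1$, the same formula
holds with $O(\tau^{1/2-\alpha})$ in place of $o(1)$.

{\rm(ii)} There are a smooth convex $D$ and a positive $\gamma\in C^{0,1/2}(\pD)$
for which \eqref{two} is false, with $\beta\equiv0$ and $B'=B$.
\end{theorem}

Here $\pD$ is only $C^2$ and $\beta$ is only bounded. The set $\Lambda(p,p')$ may
be infinite or degenerate, and $\gamma$ may take the values $0$ and $1$.

In the geometric situation of \cite{I14} the averages can be evaluated. Near
$q\in\Lambda(p)$ write $\pD$ as the graph $q+\sigma+h(\sigma)\nu(q)$ over the
tangent plane. Put $\rho=(1-\gamma)/(1+\gamma)$. Latin subscripts on $h$ and
$\rho$ denote derivatives at $\sigma=0$ in orthonormal coordinates, and repeated
indices are summed.

\begin{theorem}\label{explicit}
Let $T>2\dist(D,B)$. Assume that, near each $q\in\Lambda(p)$, the surface is
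$C^4$, $\gamma$ is $C^2$ and $\beta$ is continuous, and that
$P_q=d^{-1}I_2-S(q)$ is invertible. Then $\Lambda(p)$ is finite and
\begin{equation}\label{expl}
e^{2\tau d}I(\tau;B)=\frac\pi{d^2}\sum_{q\in\Lambda(p)}\frac1{\sqrt{\det P_q}}
\Bigl(2\rho(q)+\frac{\mathcal C(q)}\tau\Bigr)+o(\tau^{-1}).
\end{equation}
Here, with $N=P_q^{-1}$ and all functions evaluated at $q$,
\begin{align*}
\mathcal C&=\rho\,\Theta+\frac{1-\rho^2}{2d}+\frac{1+3\rho^2}2H
+\frac12N_{ij}(\rho_{ij}+\rho_ih_{jkl}N_{kl})-(1+\rho)^2\beta,\\
\Theta&=-\frac2d+\frac{3\tr N}{2d^2}-\frac{(\tr N)^2+2\tr(N^2)}{8d^3}
+\frac18h_{ijkl}N_{ij}N_{kl}\\
&\qquad+h_{ijk}h_{lmn}\Bigl(\frac18N_{ij}N_{kl}N_{mn}
+\frac1{12}N_{il}N_{jm}N_{kn}\Bigr).
\end{align*}
\end{theorem}

\begin{remark}
Let $\gamma\equiv0$. By \eqref{m}, formula \eqref{expl} has the form of (1.6) in
the arXiv version of \cite{I14}, with the constant $C_{\pD}(q)$ there replaced by
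$(\Theta+2H-4\beta)/(2d^2)$. These two constants are different. In particular,
our coefficient of $\beta$ is twice as large. The proof in \cite{I14} starts from
its formula (2.1), whose relative error $O(\tau^{-1/2})$ exceeds the term to be
computed.

A flat face of a convex obstacle provides a test. For $\beta=0$ the method of
images gives $e^{2\tau d}I(\tau;B)=2\pi/d$ up to an exponentially small error, so
the constant must vanish. Ours does, since $N=dI_2$, whereas that of \cite{I14}
equals $3/(8d^3)$. The conclusion of \cite{I14} that the second term determines
$\beta(q)$ remains true.
\end{remark}

We now return to the Problem, with no regularity assumption on $\gamma$ and
$\beta$. It is enough to treat data on a sphere, because $u$ on $B$ determines
its trace on $\partial B$. Fix $0<R<d$ and assume
\begin{equation}\label{time}
T>2d-\eta-R.
\end{equation}
Let $\Psi(\cdot,\tau)\in H^1(B_R(p))$ solve $(\triangle-\tau^2)\Psi=0$ with
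$\Psi=w-v$ on $\partial B_R(p)$, and put
\[
J(\tau;x)=\frac{4\pi}{m_\eta}\Psi(x,\tau),\qquad x\in B_R(p).
\]
This function is computed from $u$ on $\partial B_R(p)\times\,]0,T[$ alone. For
example,
\[
J(\tau;p)=\frac\tau{m_\eta R\sinh\tau R}\int_{\partial B_R(p)}(w-v)\,dS.
\]

\begin{proposition}\label{sphere}
Theorem \ref{main} with $p'=p$ and Theorem \ref{explicit} remain true if $I$ is
replaced by $J(\tau;p)$ and the condition on $T$ by \eqref{time}. If \eqref{time}
fails, the data coincide with those obtained without an obstacle.
\end{proposition}

For $R>\eta$ this shortens the time $2\dist(D,B)$ required in Section 4 of
\cite{I14}, where it was suggested that some extra time might be necessary.

Put $d'=d-R/2$. For $y\in\pD$ let $X(y)=y+d'(\xi+\mu\nu)$. This point lies on the
ray from $p$ reflected at $y$. Put also
\[
\mathcal H_y=\Bigl(\frac1r+\frac1{d'}\Bigr)(I_2-\xi\otimes\xi)-2\mu S,\qquad
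M_y(\tau)=\frac{2\pi e^{-\tau(r+d')}}{\tau rd'\sqrt{\det\mathcal H_y}},
\]
with all functions evaluated at $y$. The next theorem answers part (ii) of the
Problem.

\begin{theorem}\label{coef}
Assume \eqref{time}. Every $q\in\Lambda(p)$ has a neighbourhood in $\pD$ at whose
points $y$ we have $X(y)\in B_R(p)$, $\mathcal H_y>0$ and the following.

{\rm(i)} If $y$ is a Lebesgue point of $\gamma$, then
\begin{equation}\label{getgamma}
\lim_{\tau\to\infty}\frac{J(\tau;X(y))}{\tau M_y(\tau)}
=2\mu(y)\frac{\mu(y)-\gamma(y)}{\mu(y)+\gamma(y)}.
\end{equation}

{\rm(ii)} Let $D_*\subset D$ be an open set with $C^2$-boundary and let
$0\le\gamma_*\in L^\infty(\partial D_*)$. Assume that $(D_*,\gamma_*)$ coincides
with $(D,\gamma)$ near $y$. Let $J_*$ be the function $J$ for $D_*$ with the
coefficients $(\gamma_*,0)$. If $y$ is a Lebesgue point of $\gamma$ and of
$\beta$, then
\begin{equation}\label{getbeta}
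\lim_{\tau\to\infty}\frac{J_*(\tau;X(y))-J(\tau;X(y))}{M_y(\tau)}
=\frac{4\mu(y)^2}{(\mu(y)+\gamma(y))^2}\,\beta(y).
\end{equation}
\end{theorem}

Suppose that the surface is known near $q$. Then \eqref{getgamma} gives $\gamma$
almost everywhere near $q$. We can therefore construct $D_*$ and $\gamma_*$ inside
a small ball around $q$, and compute $J_*$ by solving a direct problem. Then
\eqref{getbeta} gives $\beta$. No second measurement is involved. If $\gamma$ and
$\beta$ are continuous at $q$, we may take $y=q$.

The surface need not be known either, under the following condition.

\medskip
\noindent(N) Some neighbourhood of $\Lambda(p)$ in $\pD$ contains no nonempty open
set on which both $\gamma=\mu$ and $\beta=\mu/r$ hold almost everywhere.
\medskip

Since $\mu=1$ on $\Lambda(p)$, this holds if $|\gamma-1|\ge C>0$, and also if
$\beta\le0$. For $x\in B_R(p)$ define
\[
L_0(x)=\liminf_{\tau\to\infty}\frac{-\log|J(\tau;x)|}\tau,\qquad
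L(x)=\lim_{\delta\downarrow0}\,\inf_{|z-x|<\delta}L_0(z).
\]

\begin{theorem}\label{surf}
Assume \eqref{time} and {\rm(N)}.

{\rm(i)} For every unit vector $\omega$ we have
$L(p+\frac R2\omega)\ge2d-\frac R2$, with equality if and only if
$p+d\omega\in\Lambda(p)$. Thus $L$ gives $d$ and $\Lambda(p)$.

{\rm(ii)} If $q=p+d\omega\in\Lambda(p)$, then $L$ is $C^1$ on a ball centred at
$p+\frac R2\omega$, and
\begin{equation}\label{getY}
x\longmapsto x-\frac{L(x)^2-|x-p|^2}{2\{L(x)-(x-p)\cdot\nabla L(x)\}}\nabla L(x)
\end{equation}
maps this ball onto a neighbourhood of $q$ in $\pD$.
\end{theorem}

\begin{corollary}\label{all}
For any $D$, $\gamma$ and $\beta$, condition {\rm(N)} holds for all $p\in\Omega$
outside an at most countable set. For these $p$, and for $T$ satisfying
\eqref{time}, the single wave $u$ on $\partial B_R(p)\times\,]0,T[$ yields
$\Lambda(p)$, the surface near $\Lambda(p)$, and $\gamma$ and $\beta$ almost
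everywhere on that part of the surface.
\end{corollary}

Exceptional points do occur. If $\gamma=\mu$ and $\beta=\mu/r$ near $\Lambda(p)$,
the obstacle is still invisible for some $T$ satisfying \eqref{time}; see Remark
\ref{invisible}.

The paper is organized as follows. In Section 2 we approximate the reflected
solution by a boundary layer. We then insert the approximation into an identity
whose error is the product of two approximation errors. This is why the second
term can be reached on a $C^2$ surface. Theorems \ref{main} and \ref{explicit}
are proved in Section 3, and the remaining statements in Section 4. The Appendix
contains the computation of a Laplace integral.

Several ingredients are classical. Stationary expressions for scattered fields go
back to Levine and Schwinger \cite{LS}, and the weighted estimates follow Agmon
\cite{A}. The factor $A$ is the reflection coefficient of geometrical optics. It
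appears in Majda's work \cite{M} on the scattering amplitude of a smooth strictly
convex obstacle. For higher order terms of geometrical optics with smooth data
see \cite{KLS}. The idea of moving a point towards a reflection point, in order
to make that point unique and nondegenerate, is taken from \cite{I13,I14}.
Formula \eqref{getY} describes the familiar envelope of spheroids. Finally,
Isakov \cite{Is} proved uniqueness theorems for an obstacle and its boundary
condition from one measurement. For a finite observation time they concern the
Neumann condition or polygonal obstacles.

\section{Extracting two terms of the indicator function}

In this section $\gamma\ge0$ and $\beta$ are merely bounded, and
$[p,p']\cap\overline D=\emptyset$. The parameter $\tau$ is large. The letters $C$
and $c_0$ denote positive constants independent of $\tau$. We regard $r$, $r'$,
$\Phi$, $G$ and $G'$ also as functions on $\mathbb R^3$.

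\subsection{Reduction to an elliptic problem}

Put $c=\tau\gamma+\beta$. For $F,\varphi\in H^1(\Omega)$ and a bounded function
$\psi$ define
\begin{gather*}
\cE(F,\varphi)=\int_\Omega(\nabla F\cdot\nabla\varphi+\tau^2F\varphi)\,dx
+\int_{\pD}cF\varphi\,dS,\\
\|F\|_\psi^2=\int_\Omega e^{2\tau\psi}(|\nabla F|^2+\tau^2F^2)\,dx.
\end{gather*}

\begin{lemma}\label{agmon}
Let $\psi$ be a bounded function on $\mathbb R^3$ with Lipschitz constant
$k_0<1$. Then
\begin{gather}
\|e^{\tau\psi}F\|_{L^2(\pD)}\le C\tau^{-1/2}\|F\|_\psi,\qquad
|\cE(F,\varphi)|\le C\|F\|_\psi\|\varphi\|_{-\psi},\label{trace}\\
\|F\|_\psi\le C\sup_{\varphi\ne0}\frac{|\cE(F,\varphi)|}{\|\varphi\|_{-\psi}}.
\label{infsup}
\end{gather}
\end{lemma}

\begin{proof}
Apply the trace inequality
$\|f\|_{L^2(\pD)}^2\le C\|f\|_{L^2(\Omega)}\|f\|_{H^1(\Omega)}$ to
$f=e^{\tau\psi}F$. This gives the first estimate, and the second follows because
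$|c|\le C\tau$. We have $\gamma\ge0$ and
$2\tau|F\nabla\psi\cdot\nabla F|\le k_0(|\nabla F|^2+\tau^2F^2)$. Hence
\[
\cE(F,e^{2\tau\psi}F)\ge(1-k_0-C\tau^{-1})\|F\|_\psi^2.
\]
Since $\|e^{2\tau\psi}F\|_{-\psi}\le3\|F\|_\psi$, we obtain \eqref{infsup}.
\end{proof}

The proof with $\psi=0$ shows that $\cE$ is coercive. Put
\begin{equation}\label{g}
g=\partial_\nu G-cG=\Bigl\{\tau(\mu-\gamma)+\frac\mu r-\beta\Bigr\}G
\quad\text{on }\pD.
\end{equation}
Let $U\in H^1(\Omega)$ be the solution of
$\cE(U,\varphi)=\int_{\pD}g\varphi\,dS$ for all $\varphi\in H^1(\Omega)$. Define
$g'$ and $U'$ in the same way from $p'$, and put
\[
K=K(\tau;p')=4\pi U(p').
\]

Suppose that $\cE(F,\varphi)=\int_{\pD}f\varphi\,dS$ for all $\varphi$, with
$f\in L^2(\pD)$. Then $(\triangle-\tau^2)F=0$ and $\partial_\nu F=cF-f$. Green's
representation formula and the symmetry of $\cE$ give
\begin{equation}\label{rep}
4\pi F(p')=\int_{\pD}(fG'+g'F)\,dS=\int_{\pD}f(G'+U')\,dS.
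\end{equation}
In particular,
\begin{equation}\label{K}
K=\int_{\pD}(gG'+g'U)\,dS=\int_{\pD}g(G'+U')\,dS.
\end{equation}

We shall also use the mean value formula (\cite{CH}; see \cite[(4.2)]{I14}):
\begin{equation}\label{mean}
\int_{B_a(x)}F\,dz=4\pi m_aF(x)\quad
\text{if $F\in L^2(B_a(x))$ and $(\triangle-\tau^2)F=0$}.
\end{equation}
It shows that $v=m_\eta G$ outside $\overline B$.

\begin{lemma}\label{red}
We have $w-v=m_\eta U+Z$ with $\|Z\|_0\le Ce^{-\tau T}$. Consequently,
\begin{equation}\label{IK}
I(\tau;B')=K+O(\tau^3e^{-\tau(T+\eta+\eta')}).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the weak form of \eqref{wave} by $e^{-\tau t}$ and integrate in $t$:
\[
\cE(w,\varphi)=\int_B\varphi\,dx-e^{-\tau T}\Bigl\{\int_\Omega
(\partial_tu+\tau u)(\cdot,T)\,\varphi\,dx
+\int_{\pD}\gamma u(\cdot,T)\varphi\,dS\Bigr\}.
\]
On the other hand,
$\cE(v,\varphi)=\int_B\varphi\,dx-m_\eta\int_{\pD}g\varphi\,dS$. Therefore
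$|\cE(Z,\varphi)|\le Ce^{-\tau T}\|\varphi\|_0$, and \eqref{infsup} gives the
bound for $Z$. Now apply \eqref{mean} to $U$ on $B'$ and use \eqref{m}.
\end{proof}

\subsection{The geometry near the reflection points}

Put $\zeta=\xi+\xi'=\nabla_T\Phi$. Differentiating $\mu$ and
$\xi=(y-p)/r+\mu\nu$ along $\pD$, we get
\begin{equation}\label{diff}
\nabla_T\mu=S\xi-\frac\mu r\xi,\qquad\dv_T\xi=\frac{1+\mu^2}r-2H\mu.
\end{equation}
For a Lipschitz function $F$ on $\pD$, the divergence theorem applied to
$FGG'\zeta$ gives
\begin{equation}\label{parts}
\tau\int_{\pD}F|\zeta|^2GG'dS=\int_{\pD}\Bigl\{F\dv_T\zeta
+\zeta\cdot\Bigl(\nabla_TF-\frac{F\xi}r-\frac{F\xi'}{r'}\Bigr)\Bigr\}GG'dS.
\end{equation}
This identity takes the place of a nondegeneracy assumption.

\begin{lemma}\label{geom}
{\rm(i)} We have $\Phi>\ell$ on $\overline D\setminus\Lambda(p,p')$. On
$\Lambda(p,p')$ we have $\xi'=-\xi$ and $\mu=\mu'>0$. On $\Gamma$ we have
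$|\mu-\mu'|\le C|\zeta|$.

{\rm(ii)} We have $c_0\tau^{-1}e^{-\tau\ell}\le M\le Ce^{-\tau\ell}$ and
$\av{|\zeta|^2}\le C\tau^{-1}$.

{\rm(iii)} There is a bounded function $\psi$ on $\mathbb R^3$, with Lipschitz
constant less than $1$, which equals $(r-r')/2$ near $\overline D$.
\end{lemma}

\begin{proof}
(i) Since $\ell>|p-p'|$, the open convex set $\{\Phi<\ell\}$ contains $p$. It
does not meet $\pD$, so it lies in $\Omega$. Its closure $\{\Phi\le\ell\}$
therefore does not meet $D$. This proves the first claim.

At a point of $\Lambda(p,p')$ we have $\zeta=0$, hence $\mu^2=\mu'^2$ and
$\nabla\Phi=-(\mu+\mu')\nu$. This vector is not zero, because the point is not on
$[p,p']$. As $\Phi>\ell$ in $D$, we get $\mu+\mu'>0$, and so $\mu=\mu'>0$. The
last claim follows from $\mu^2-\mu'^2=(\xi'-\xi)\cdot\zeta$.

(ii) If $q\in\Lambda(p,p')$, then $\ell\le\Phi(y)\le\ell+C|y-q|^2$ on $\pD$. This
gives the bounds for $M$. For the last bound take $F=1$ in \eqref{parts}.

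(iii) Let $D_\delta=\{x:\dist(x,D)\le\delta\}$, and choose $\delta>0$ such that
$D_{2\delta}$ does not meet $[p,p']$. The function $\psi_0=(r-r')/2$ has
Lipschitz constant at most $1$ on $\mathbb R^3$, and $|\nabla\psi_0|<1$ off
$[p,p']$. Thus $|\nabla\psi_0|\le k_1<1$ on $D_{2\delta}$. A segment joining
$x,z\in D_\delta$ has a piece of length $\min(\delta,|x-z|)$ in $D_{2\delta}$. So
the restriction of $\psi_0$ to $D_\delta$ has Lipschitz constant at most
$1-(1-k_1)\delta/\operatorname{diam}D_\delta$. Extend it to $\mathbb R^3$ with the
same constant \cite{Mc}, and truncate the extension at a large level.
\end{proof}

From now on $\psi$ is this function. On $\pD$ we have
\begin{equation}\label{balance}
e^{2\tau\psi}G^2+e^{-2\tau\psi}G'^2\le CGG'.
\end{equation}
By (ii), shrinking $\Gamma$ changes $\av F$ only by $O(e^{-c_0\tau})$ if $F$ is
bounded by a power of $\tau$. So we may assume that $\mu,\mu'\ge\mu_0>0$ and
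$|\mu-\mu'|\le\mu_0/2$ on $\Gamma$.

We use the $C^1$ coordinates $x=y+s\nu(y)$, with $y\in\Gamma$ and $0\le s<s_0$.
In these coordinates
\begin{equation}\label{metric}
\begin{gathered}
\nabla F\cdot\nabla\varphi=\partial_sF\,\partial_s\varphi
+(I_2-sS)^{-2}\nabla_TF\cdot\nabla_T\varphi,\\
dx=\det(I_2-sS)\,ds\,dS.
\end{gathered}
\end{equation}
Since $\partial_\nu\psi=(\mu'-\mu)/2$, we can choose $s_0$ so small that
\begin{equation}\label{collar}
|\psi(y+s\nu)-\psi(y)|\le\mu_0s/2.
\end{equation}

\subsection{The boundary layer}

For each $\tau$ let $\tg$ be a Lipschitz function on $\Gamma$ with $0\le\tg\le C$
and $|\nabla_T\tg|\le C\tau$. A tilde on $A$, $A'$, $a_0$ or $a_1$ means that
$\gamma$ is replaced by $\tg$. Put
\[
\varepsilon_1=\Bigl(\frac{1+\av{|\nabla_T\tg|^2}}\tau\Bigr)^{1/2},\qquad
\varepsilon_2=\bigl(\tau\av{(\gamma-\tg)^2}\bigr)^{1/2},\qquad
\varepsilon=\varepsilon_1+\varepsilon_2.
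\]
The aim of this section is the following formula.

\begin{proposition}\label{key}
We have
\[
K/M=\tau\av{a_0}+\av{a_1-(1+A)^2\beta}+O(\varepsilon+\varepsilon^2).
\]
\end{proposition}

Fix a $C^1$ function $\chi(y,s)$ which has compact support in
$\Gamma\times[0,s_0[$ and equals $1$ near $\Lambda(p,p')\times\{0\}$. Define
\[
V=\chi\,\tilde A(y)G(y)e^{-\tau\mu(y)s},\qquad
V'=\chi\,\tilde A'(y)G'(y)e^{-\tau\mu'(y)s},
\]
and extend both by zero to $\Omega$. In the next two proofs we write
$b=1+\tau s+|\nabla_T\tg|$.

\begin{lemma}\label{resid}
For all $\varphi\in H^1(\Omega)$,
\begin{equation}\label{res}
\cE(V-U,\varphi)=\tau\int_\Gamma\chi(1+\tilde A)(\gamma-\tg)G\varphi\,dS
+O(\varepsilon_1M^{1/2}\|\varphi\|_{-\psi}).
\end{equation}
Moreover,
\begin{equation}\label{approx}
\|U-V\|_\psi+\|U'-V'\|_{-\psi}\le C\varepsilon M^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $E=G(y)e^{-\tau\mu s}$. Then
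\begin{equation}\label{dV}
\partial_sV=-\tau\mu V+O(bE),\qquad\nabla_TV=-\tau V\xi+O(bE).
\end{equation}
By \eqref{balance} and \eqref{collar},
\[
\iint e^{2\tau\psi}b^2E^2\,ds\,dS
\le C\int_\Gamma GG'\int_0^\infty b^2e^{-\tau\mu_0s}\,ds\,dS
\le C\varepsilon_1^2M.
\]
Hence any integrand of size $O(bE(|\nabla\varphi|+\tau|\varphi|))$ contributes
only to the remainder in \eqref{res}. Up to such terms, \eqref{metric} and
\eqref{dV} show that the volume part of $\cE(V,\varphi)$ is
\begin{multline*}
\tau\iint V(-\mu\partial_s\varphi-\xi\cdot\nabla_T\varphi+\tau\varphi)\,ds\,dS\\
=\tau\int_\Gamma\mu V\varphi\,dS
+\tau\iint(\mu\partial_sV+\xi\cdot\nabla_TV+V\dv_T\xi+\tau V)\varphi\,ds\,dS.
\end{multline*}
The last parenthesis is $O(bE)$, by \eqref{dV} and $\mu^2+|\xi|^2=1$. So what
remains of $\cE(V-U,\varphi)$ is the integral over $\pD$ of $\varphi$ times
\[
(\tau\mu+c)V-g=\chi\Bigl\{\tau(1+\tilde A)(\gamma-\tg)
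+(1+\tilde A)\beta-\frac\mu r\Bigr\}G-(1-\chi)g.
\]
By \eqref{trace}, \eqref{balance} and Lemma \ref{geom}(ii), all terms but the
first contribute $O(\tau^{-1/2}M^{1/2}\|\varphi\|_{-\psi})$. This proves
\eqref{res}.

In the same way, the first term contributes
$O(\varepsilon_2M^{1/2}\|\varphi\|_{-\psi})$. Now \eqref{infsup} gives the bound
for $U-V$. Interchanging $p$ and $p'$, and replacing $\psi$ by $-\psi$, gives the
bound for $U'-V'$.
\end{proof}

\begin{lemma}\label{stat}
We have
\begin{equation}\label{st}
\begin{split}
\frac KM={}&\tau\av{\tilde a_0}+\av{\tilde a_1}
-\av{\{\tau(\gamma-\tg)+\beta\}(1+\tilde A)(1+\tilde A')}\\
&+\frac{\cE(U-V,U'-V')}M+O(\varepsilon_1+\varepsilon_1^2).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
In this proof we omit the tilde on $A$ and $A'$, and we put
$\bar\mu=(\mu+\mu')/2$. Green's formula in $D$ gives
$\int_{\pD}gG'dS=\int_{\pD}g'G\,dS$. Also $\int_{\pD}gU'dS=\cE(U,U')$. Hence
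\eqref{K} can be written as
\begin{equation}\label{var}
K=\int_{\pD}\Bigl(\frac{gG'+g'G}2+gV'+g'V\Bigr)dS-\cE(V,V')+\cE(U-V,U'-V').
\end{equation}
In the first two terms on the right we may integrate over $\Gamma$ only, put
$\chi=1$, and extend the resulting elementary integrals in $s$ to infinity. The
error is $O(e^{-c_0\tau}M)$.

\emph{Boundary terms.} Including the one in $-\cE(V,V')$, these give $M$ times
the average of
\begin{equation}\label{bt}
\tau(\bar\mu+\mu A'+\mu'A)-c(1+A)(1+A')+\mu\kappa(1+2A)+O(|\zeta|).
\end{equation}

\emph{Volume term.} We have $\nabla_TV=(-\tau A\xi+W)Ge^{-\tau\mu s}$, where
\[
W=\nabla_TA-\frac Ar\xi-\tau sA\nabla_T\mu=O(b).
\]
By \eqref{metric}, the volume integrand of $\cE(V,V')$ with respect to $ds\,dS$
is $GG'e^{-2\tau\bar\mu s}$ times
\[
\tau^2AA'\{(1+\mu\mu'+\xi\cdot\xi')(1-2Hs)+2sS\xi\cdot\xi'\}
-\tau(A\xi\cdot W'+A'\xi'\cdot W)+O(b^2).
\]
Note that $1+\mu\mu'+\xi\cdot\xi'=2\bar\mu^2+|\zeta|^2/2$. The quantities
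$\mu'-\mu$, $A'-A$ and $\xi'+\xi$ are $O(|\zeta|)$. Since
$\partial A/\partial\mu=(1-A^2)/(2\mu)$, the chain rule and \eqref{diff} give
\begin{align*}
\nabla_T(A-A')&=\frac{1-A^2}{2\mu}\nabla_T(\mu-\mu')
+O\bigl(|\zeta|(1+|\nabla_T\tg|)\bigr),\\
\xi\cdot\nabla_T(\mu-\mu')&=2(S\xi\cdot\xi-\mu\kappa|\xi|^2)+O(|\zeta|).
\end{align*}
Moreover,
\[
-(A\xi\cdot W'+A'\xi'\cdot W)
=A\xi\cdot\{\nabla_T(A-A')-2\kappa A\xi-\tau sA\nabla_T(\mu-\mu')\}+O(b|\zeta|).
\]
We integrate in $s$. The volume term becomes $M$ times the average of
\begin{equation}\label{vt}
\tau AA'\Bigl(\bar\mu+\frac{|\zeta|^2}{4\bar\mu}\Bigr)+e_1
+O\Bigl(|\zeta|(1+|\nabla_T\tg|)+\frac{1+|\nabla_T\tg|^2}\tau\Bigr),
\end{equation}
where
\[
e_1=-A^2\Bigl(H+\frac{S\xi\cdot\xi}{2\mu^2}+\frac{\kappa|\xi|^2}\mu\Bigr)
+\frac{A(1-A^2)-A^2}{2\mu^2}(S\xi\cdot\xi-\mu\kappa|\xi|^2).
\]
By Lemma \ref{geom}(ii) and the Cauchy--Schwarz inequality, the remainders in
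\eqref{bt} and \eqref{vt} have average $O(\varepsilon_1+\varepsilon_1^2)$. Next,
\eqref{parts} with $F=\chi(\cdot,0)AA'/(4\bar\mu)$, together with \eqref{diff},
gives
\[
\tau\av{\frac{AA'|\zeta|^2}{4\bar\mu}}=\av{e_2}+O(\varepsilon_1),\qquad
e_2=A^2\Bigl(\frac{\kappa(1+\mu^2)}{2\mu}-H\Bigr).
\]

Finally we subtract \eqref{vt} from \eqref{bt}. Since $(\mu+\tg)A=\mu-\tg$ and
$(\mu'+\tg)A'=\mu'-\tg$, we have
\begin{multline*}
\bar\mu+\mu A'+\mu'A-\tg(1+A)(1+A')-\bar\mu AA'\\
=\tfrac12\{(\mu-\tg)(1+A')+(\mu'-\tg)(1+A)\}=\tilde a_0.
\end{multline*}
Since $|\xi|^2=1-\mu^2$, we also have $\mu\kappa(1+2A)-e_1-e_2=\tilde a_1$. This
proves \eqref{st}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{trace} and \eqref{approx}, $\cE(U-V,U'-V')=O(\varepsilon^2M)$. As a
function of $\gamma$, the coefficient $a_0$ has the derivative
\[
-(\mu+\mu')\Bigl\{\frac{\mu'}{(\mu'+\gamma)^2}+\frac\mu{(\mu+\gamma)^2}\Bigr\}
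=-(1+A)(1+A')+O(|\zeta|).
\]
Hence
\[
a_0=\tilde a_0-(\gamma-\tg)(1+\tilde A)(1+\tilde A')
+O\bigl(|\zeta||\gamma-\tg|+|\gamma-\tg|^2\bigr).
\]
The average of this remainder, multiplied by $\tau$, is
$O(\varepsilon_2+\varepsilon_2^2)$. The differences $\tilde a_1-a_1$ and
$(1+\tilde A)(1+\tilde A')-(1+A)^2$ are $O(|\zeta|+|\gamma-\tg|)$, whose average
is $O(\varepsilon)$. It remains to insert these estimates in \eqref{st}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{explicit}}

By \eqref{IK}, Lemma \ref{geom}(ii) and the condition on $T$, we have
$I-K=O(e^{-c_0\tau}M)$. So it suffices to prove the theorems with $K$ in place of
$I$.

\subsection{Proof of Theorem \ref{main}(i)}

Let $\varpi$ be the modulus of continuity of $\gamma$ on $\Gamma$. Shrink $\Gamma$
slightly, and let $\tg(y)$ be the mean of $\gamma(z)$ over $\pD$ with the weight
$(1-\tau|y-z|)_+$. Then
\[
|\gamma-\tg|\le\varpi(1/\tau),\qquad|\nabla_T\tg|\le C\tau\varpi(1/\tau).
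\]
Thus $\varepsilon\le C\{\tau^{-1/2}+\tau^{1/2}\varpi(1/\tau)\}$. Both assertions
follow from Proposition \ref{key}. \qed

\subsection{Proof of Theorem \ref{main}(ii)}

Let $D\subset\{x_3<0\}$ be smooth and convex, and let $\pD$ contain a disc
$\Gamma$ centred at $0$ in the plane $x_3=0$. Take $p=p'=(0,0,d)$, $\psi=0$,
$\beta=0$ and
\[
\gamma(y)=1+\sum_{j\ge1}\lambda_j^{-1/2}\cos\lambda_jy_1,\qquad\lambda_j=4^{j^2}.
\]
Then $0<\gamma<2$. Also $\gamma\in C^{0,1/2}$, because
$\sum_j\min(\lambda_j^{1/2}t,2\lambda_j^{-1/2})\le Ct^{1/2}$.

Fix a large number $n$, put $\lambda=\lambda_k$ and $\tau=\lambda/n$, and let
$k\to\infty$. The constants $C$ and $c_0$ below do not depend on $n$. Let $\tg$
be obtained from $\gamma$ by deleting the terms with $j\ge k$. Then
$|\nabla_T\tg|\le2\lambda_{k-1}^{1/2}$, so $\varepsilon_1\to0$. Uniformly on
$\Gamma$,
\[
\gamma-\tg=\lambda^{-1/2}(\cos\lambda y_1+o(1)).
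\]
Integration by parts in $y_1$ gives
$\av{\cos2\lambda y_1}=O(\lambda^{-1}(1+\tau\av{|\zeta|}))=o(1)$. Therefore
$\varepsilon_2^2\to1/(2n)$.

Since $a_0=4\mu^2/(\mu+\gamma)-2\mu$, we have the exact relation
\[
a_0=\tilde a_0-(1+\tilde A)^2(\gamma-\tg)
+\frac{(1+\tilde A)^2(\gamma-\tg)^2}{\mu+\gamma}.
\]
So Lemma \ref{stat} yields
\begin{equation}\label{defect}
\frac KM-\tau\av{a_0}-\av{a_1}\le-\frac{c_0}n+\frac{C\|U-V\|_0^2}M+o(1).
\end{equation}

We use the oscillation of $\gamma-\tg$ to improve \eqref{approx}. Put
$F=\chi(y,s)(1+\tilde A(y))G(y)$ and
$\Pi=\lambda^{-1}e^{-\lambda s}\cos\lambda y_1$. The function $\Pi$ is harmonic,
and $|\nabla\Pi|=e^{-\lambda s}$. Moreover,
$|\nabla(F\varphi)|\le CG(y)(|\nabla\varphi|+\tau|\varphi|)$. Hence
\[
\Bigl|\int_\Gamma F\varphi\cos\lambda y_1\,dS\Bigr|
=\Bigl|\int_\Omega\nabla\Pi\cdot\nabla(F\varphi)\,dx\Bigr|
\le C\lambda^{-1/2}M^{1/2}\|\varphi\|_0.
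\]
Thus the term $j=k$ contributes at most $Cn^{-1}M^{1/2}\|\varphi\|_0$ to the
integral term in \eqref{res}. By \eqref{trace}, the terms $j>k$ contribute
$o(1)M^{1/2}\|\varphi\|_0$. Now \eqref{infsup} gives
$\|U-V\|_0\le(C/n+o(1))M^{1/2}$.

The upper limit of the left side of \eqref{defect} is therefore at most
$-c_0/n+C/n^2$. This is negative for large $n$, so \eqref{two} fails. \qed

\subsection{Proof of Theorem \ref{explicit}}

The Hessian of $r|_{\pD}$ at $q\in\Lambda(p)$ is $P_q$. It is nonnegative and
invertible, hence positive definite. So the compact set $\Lambda(p)$ is finite,
and $M=O(\tau^{-1}e^{-2\tau d})$. Take for $\Gamma$ a disjoint union of small
neighbourhoods $\Gamma_q$. The following lemma is proved in the Appendix.

\begin{lemma}\label{laplace}
We have
\[
\tau\int_{\Gamma_q}a_0G^2dS=\frac{\pi e^{-2\tau d}}{d^2\sqrt{\det P_q}}
\Bigl(2\rho+\frac{\mathcal C_0}\tau+o(\tau^{-1})\Bigr),
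\]
where
\[
\mathcal C_0=\rho\Bigl(\Theta-\frac2d\Bigr)
+\frac12N_{ij}(\rho_{ij}+\rho_ih_{jkl}N_{kl})
-\frac{1-\rho^2}2\Bigl(\frac1d-H\Bigr).
\]
\end{lemma}

At $q$ we have $\mu=1$, $\xi=0$ and $A=\rho$. So the continuous function
$F=a_1-(1+A)^2\beta$ satisfies
\begin{gather*}
\int_{\Gamma_q}FG^2dS=\frac{\pi e^{-2\tau d}}{\tau d^2\sqrt{\det P_q}}(F(q)+o(1)),\\
F(q)=\frac{1+2\rho-\rho^2}d+2\rho^2H-(1+\rho)^2\beta.
\end{gather*}
Since $\mathcal C_0+F(q)=\mathcal C(q)$, formula \eqref{expl} follows from
\eqref{two}. \qed

\section{Data on a sphere and bounded coefficients}

\subsection{Proof of Proposition \ref{sphere}}

The function $\Psi-m_\eta U$ solves $(\triangle-\tau^2)F=0$ in $B_R(p)$ and has
the same boundary values as $Z$. Among all functions with these boundary values
it minimizes $\int_{B_R(p)}(|\nabla F|^2+\tau^2F^2)dx$. By Lemma \ref{red}, its
$L^2$ norm is therefore $O(\tau^{-1}e^{-\tau T})$. Apply \eqref{mean} on the ball
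with centre $x$ and radius $R-|x-p|$. For each $x\in B_R(p)$ this gives
\begin{equation}\label{JK}
J(\tau;x)=K(\tau;x)+O\bigl(\tau^3e^{-\tau(T+\eta+R-|x-p|)}\bigr).
\end{equation}
For $x=p$ we have $\ell=2d$, and \eqref{time} makes the remainder
$O(e^{-c_0\tau}M)$. So Section 3 applies to $J(\tau;p)$.

Let $u_0$ be the wave in $\mathbb R^3$ with the same initial data. It does not
reach $\pD$ before the time $t_0=d-\eta$. By uniqueness, $u=u_0$ for $t\le t_0$.
By the finite speed of propagation in $B_d(p)$, we also have $u=u_0$ at those
points of this ball where $t<t_0+d-|x-p|$. Thus the data equal those of $u_0$ if
$T\le t_0+d-R$. \qed

\begin{remark}\label{invisible}
For $r>\eta$ we have $u_0=(\eta^2-(t-r)^2)_+/(4r)$. Hence
$\partial_\nu u_0=\mu\partial_tu_0+(\mu/r)u_0$ on $\pD$. Suppose that $\gamma=\mu$
and $\beta=\mu/r$ on $\pD\cap B_{d+\delta}(p)$. For small $\delta>0$ this is
compatible with $\gamma\ge0$, whatever the obstacle. The argument above then
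applies with $t_0=d+\delta-\eta$. So the obstacle is invisible for
$T\le2d-\eta-R+\delta$, and (N) cannot be omitted from Theorem \ref{surf}.
\end{remark}

\subsection{A single nondegenerate reflection point}

\begin{proposition}\label{point}
Let $[p,p']\cap\overline D=\emptyset$. Assume that $\Lambda(p,p')=\{y\}$ and that
the Hessian $\mathcal H$ of $\Phi|_{\pD}$ at $y$ is positive definite. Then
\begin{equation}\label{Masym}
M=\frac{2\pi e^{-\tau\ell}}{\tau r(y)r'(y)\sqrt{\det\mathcal H}}(1+o(1)).
\end{equation}
Moreover, the following hold.

{\rm(i)} If $y$ is a Lebesgue point of $\gamma$, then $K/(\tau M)\to2\mu(y)A(y)$.

{\rm(ii)} If $\gamma=\mu$ almost everywhere near $y$, and $y$ is a Lebesgue point
of $\beta$, then $K/M\to(\mu/r-\beta)(y)$.

{\rm(iii)} Let $y$ be a Lebesgue point of $\gamma$ and $\beta$. Let $K_*$ belong
to $(D_*,\gamma_*,0)$, with $D_*$ and $\gamma_*$ as in Theorem \ref{coef}. Then
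$(K_*-K)/M\to(1+A(y))^2\beta(y)$.
\end{proposition}

\begin{proof}
Formula \eqref{Masym} is the leading term of the Laplace method. It implies
$GG'/M\le C\tau e^{-c_0\tau|\cdot-y|^2}$ on $\pD$. Hence $\av{|F-F(y)|^2}\to0$ for
every bounded $F$ that has $y$ as a Lebesgue point. To see this, split the
integral at the distance $n\tau^{-1/2}$ from $y$, and let first $\tau$ and then
$n$ tend to infinity.

In all three cases $y$ is a Lebesgue point of $\gamma$, with the value $\mu(y)$
in case (ii). Take for $\tg$ the constant $\gamma(y)$. Then
$\varepsilon=o(\tau^{1/2})$. The functions $\tilde A$ and $\tilde A'$ are
continuous, and both equal $A(y)$ at $y$. So \eqref{trace}, \eqref{balance} and
\eqref{approx} give
\begin{equation}\label{bv}
\|e^{\tau\psi}(U-A(y)G)\|_{L^2(\pD)}
+\|e^{-\tau\psi}(U'-A(y)G')\|_{L^2(\pD)}=o(M^{1/2}).
\end{equation}
From \eqref{K} we obtain
\[
K=(1+A(y))\int_{\pD}gG'\,dS+o(M^{1/2})\,\|e^{\tau\psi}g\|_{L^2(\pD)}.
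\]
By \eqref{g}, the last norm is $O(\tau M^{1/2})$. This gives (i), since
$(1+A)(\mu-\gamma)=2\mu A$. In case (ii) that norm is $O(M^{1/2})$ and $A(y)=0$.
This gives (ii).

For (iii), let the subscript $0$ refer to $(D,\gamma,0)$. We have
$\cE_0(U_0-U,\varphi)=\int_{\pD}\beta(G+U)\varphi\,dS$. Apply \eqref{rep} for
$\cE_0$, and then \eqref{bv} for $U$ and for $U_0'$. This gives
\[
K_0-K=\int_{\pD}\beta(G+U)(G'+U_0')\,dS=M\{(1+A(y))^2\beta(y)+o(1)\}.
\]
It remains to prove that $K_0-K_*=O(e^{-\tau(\ell+c_0)})$.

Put $\vartheta(x)=\min(|x-y|^2,1)$. By Lemma \ref{geom}(i), $\Phi>\ell$ on
$(\pD\cup\partial D_*)\setminus\{y\}$. Near $y$ the two surfaces coincide, and
$\mathcal H>0$. So there is $\delta>0$ with $\Phi\ge\ell+2\delta\vartheta$ on
$\pD\cup\partial D_*$. We take $\delta$ so small that
$\psi_1=\psi+\delta\vartheta$ has Lipschitz constant less than $1$. On the
respective boundaries, $e^{\tau\psi_1}g_0$ and $e^{\tau\psi_1}g_*$ are
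$O(\tau e^{-\tau\ell/2})$. Lemma \ref{agmon}, applied in each of the two exterior
domains, gives
\begin{equation}\label{loc}
\|U_0\|_{\psi_1}+\|U_*\|_{\psi_1}\le C\tau e^{-\tau\ell/2}.
\end{equation}

Let $\theta\in C_0^\infty(\mathbb R^3)$ equal $1$ near $y$ and be supported in a
ball in which the two problems coincide. In that ball put $F=U_0-U_*$. Testing
the equations for $U_0$ and $U_*$ with $\theta\varphi$, we find
\[
\cE_0(\theta F,\varphi)
=\int_\Omega\nabla\theta\cdot(F\nabla\varphi-\varphi\nabla F)\,dx.
\]
The function $\vartheta$ has a positive lower bound on the support of $1-\theta$.
So \eqref{loc} and \eqref{infsup} yield
$\|\theta F\|_\psi=O(e^{-\tau(\ell/2+c_0)})$.

Now express $K_0$ and $K_*$ by the first integral in \eqref{K}, and insert
$1=\theta+(1-\theta)$. The functions $e^{-\tau\psi}g_0'$ and $e^{-\tau\psi}g_*'$
are $O(\tau e^{-\tau\ell/2})$. By \eqref{trace} and \eqref{loc}, the parts with
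$1-\theta$ are $O(e^{-\tau(\ell+c_0)})$. The parts with $\theta$ differ by
$\int_{\pD}g_0'\theta F\,dS$, which has a bound of the same form.
\end{proof}

\subsection{Proof of Theorems \ref{coef} and \ref{surf}}

We now take $p'=x\in B_R(p)$ and write $\ell(x)$ for $\ell$. This is a continuous
function of $x$. For $x=p+\frac R2\omega$ and $y\in\pD$ we have
\begin{equation}\label{tri}
|y-p|+|y-x|\ge2|y-p|-R/2\ge2d-R/2.
\end{equation}
Equality holds throughout if and only if $y=p+d\omega$.

\begin{lemma}\label{move}
Assume \eqref{time} and let $q=p+d\omega\in\Lambda(p)$. There is a ball
$\mathcal O\subset B_R(p)$ centred at $x_0=p+\frac R2\omega$ with the following
properties. For $x\in\mathcal O$ the set $\Lambda(p,x)$ consists of one point
$Y(x)$, the Hessian of $\Phi|_{\pD}$ is positive definite there, and
\begin{equation}\label{time2}
T+\eta+R-|x-p|>\ell(x).
\end{equation}
The map $Y:\mathcal O\to\pD$ is $C^1$ and open, and $Y(X(y))=y$ for $y$ near $q$.
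\end{lemma}

\begin{proof}
By \eqref{tri}, $\Lambda(p,x_0)=\{q\}$ and $\ell(x_0)=2d-R/2$. So \eqref{time2}
holds at $x_0$, and hence near $x_0$. Since $S(q)\le d^{-1}I_2$, the Hessian at
$q$ is
\[
(1/d+1/d')I_2-2S(q)\ge(1/d'-1/d)I_2>0.
\]
By continuity and compactness there is a coordinate disc around $q$ such that,
for all $x$ near $x_0$, the function $\Phi$ has a positive definite Hessian on
the disc and attains its minimum over $\pD$ only in the disc. Hence the minimum
point $Y(x)$ is unique, and it is the only zero of $\zeta$ in the disc.

The implicit function theorem shows that $Y$ is $C^1$. The derivative of $\zeta$
with respect to $x$ in the tangential directions is $-(I_2-\xi'\otimes\xi')/r'$.
It is invertible, because $\mu'>0$. So $Y$ is a submersion, and therefore open.

Finally, $X$ is continuous and $X(q)=x_0$. For $x=X(y)$ we have
$\xi'(y)=-\xi(y)$. Hence $Y(X(y))=y$ for $y$ near $q$.
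\end{proof}

\begin{proof}[Proof of Theorem \ref{coef}]
Let $y$ be near $q$ and take $p'=X(y)$. By Lemma \ref{move}, Proposition
\ref{point} applies. At $y$ we have $r'=d'$, $\xi'=-\xi$ and
$\partial_\nu\Phi=-2\mu$. Hence $\mathcal H=\mathcal H_y$, and $M/M_y\to1$. By
\eqref{JK} and \eqref{time2}, both $J-K$ and $J_*-K_*$ are $o(M)$. So
\eqref{getgamma} and \eqref{getbeta} follow from parts (i) and (iii) of
Proposition \ref{point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
Proposition \ref{key} with $\tg=0$ gives $K=O(\tau M)$. Together with \eqref{JK},
this shows that
\begin{equation}\label{lower}
L_0(x)\ge\min\{\ell(x),\,T+\eta+R-|x-p|\},\qquad x\in B_R(p).
\end{equation}
The right side is continuous, so $L$ satisfies the same inequality.

Let $q\in\Lambda(p)$. Shrink $\mathcal O$ so that $Y(\mathcal O)$ lies in the
neighbourhood given by (N). We claim that every nonempty open set
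$\mathcal O'\subset\mathcal O$ contains a point $x$ with $L_0(x)=\ell(x)$. The set
$Y(\mathcal O')$ is open, and there are two cases.

Suppose that $\gamma\ne\mu$ on a subset of $Y(\mathcal O')$ of positive measure.
Choose $x\in\mathcal O'$ such that $Y(x)$ is a Lebesgue point of $\gamma$ at which
$\gamma\ne\mu$. By Proposition \ref{point}(i), $K/(\tau M)$ has a nonzero limit.

Otherwise $\gamma=\mu$ almost everywhere on $Y(\mathcal O')$. By (N) we can choose
$x\in\mathcal O'$ such that $Y(x)$ is a Lebesgue point of $\beta$ at which
$\beta\ne\mu/r$. By Proposition \ref{point}(ii), $K/M$ has a nonzero limit.

In both cases \eqref{JK} and \eqref{time2} give $L_0(x)=\ell(x)$, as claimed. With
\eqref{lower} we conclude that $L=\ell$ on $\mathcal O$. In particular,
$L(x_0)=2d-R/2$. If $p+d\omega\notin\Lambda(p)$, then \eqref{lower}, \eqref{tri}
and \eqref{time} give $L(p+\frac R2\omega)>2d-R/2$. This proves (i).

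On $\mathcal O$ the function $\ell(x)=|Y(x)-p|+|Y(x)-x|$ is $C^1$. Since $Y(x)$ is
a critical point of $\Phi|_{\pD}$, we have $\nabla\ell=(x-Y)/|x-Y|$. Thus
$Y=x-t\nabla\ell$, where $t=|x-Y|$ satisfies $|x-p-t\nabla\ell|=\ell-t$. Squaring
gives
\[
2t\{\ell-(x-p)\cdot\nabla\ell\}=\ell^2-|x-p|^2.
\]
The factor in braces is positive, since $\ell>|x-p|$. So \eqref{getY} is the open
map $Y$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Fix a countable base of nonempty open subsets of $\pD$. If (N) fails for $p$,
there is a member of the base on which $\mu>0$ and, almost everywhere,
$(\gamma,\beta)=(\mu,\mu/r)$. On that set $\gamma$ and $\beta$ determine the
continuous functions $\mu$ and $r$, and hence $\xi$. They therefore determine
$p=y-r(\xi-\mu\nu)$. So each member of the base accounts for at most one point
$p$. The second assertion follows by applying Theorem \ref{surf} and then Theorem
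\ref{coef}.
\end{proof}

\section{Concluding remarks}

If $\gamma$ has the regularity required in Theorem \ref{main}(i), the direct
problem in \eqref{getbeta} can be avoided. Once $\gamma$ is known near $y$,
Proposition \ref{key} and \eqref{JK} with $p'=X(y)$ give $(1+A(y))^2\beta(y)$ as
the limit of $\tau\av{a_0}+\av{a_1}-J/M$ at every Lebesgue point $y$ of $\beta$
near $q$. The example of Section 3.2 shows the difficulty with rougher $\gamma$.
Its oscillations on the scale $1/\tau$ can contribute as much as $\beta$ does.

Our reconstruction is local. We have not determined the largest part of $\pD$ that
the data fix for a given $T$, and we have not studied stability. One case of
part (i) of the Problem also remains open: the case in which open sets with
$(\gamma,\beta)=(\mu,\mu/r)$ accumulate at a first reflection point without
covering a neighbourhood of it. By Corollary \ref{all}, this can happen for at
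most countably many $p$.

\section{Appendix. Proof of Lemma \ref{laplace}}

Write $P=P_q$ and $Q(\sigma)=\frac12P\sigma\cdot\sigma$. Let $h^{(k)}$ be the
homogeneous Taylor polynomial of $h$ of degree $k$. Then
$h^{(2)}=|\sigma|^2/(2d)-Q$. From $r^2=|\sigma|^2+(d-h)^2$ we get
\[
r=d+Q-h^{(3)}-h^{(4)}+\frac{(h^{(2)})^2-Q^2}{2d}+o(|\sigma|^4).
\]
Since $p'=p$, we have $a_0=2\mu A$. Also
$\mu=1-\frac12|P\sigma|^2+o(|\sigma|^2)$, and
\begin{align*}
\frac\mu{r^2}\,dS&=\frac{d+\sigma\cdot\nabla h-h}{r^3}\,d\sigma
=\frac1{d^2}\Bigl(1+\frac{h^{(2)}-3Q}d+o(|\sigma|^2)\Bigr)d\sigma,\\
A&=\rho+\rho_i\sigma_i+\frac12\rho_{ij}\sigma_i\sigma_j
-\frac{1-\rho^2}4|P\sigma|^2+o(|\sigma|^2).
\end{align*}

Substitute $\sigma=z/\sqrt{2\tau}$. Since $r-d\ge c_0|\sigma|^2$, the region
$|z|>\tau^{1/10}$ is negligible. In the remaining region expand the integrand in
powers of $\tau^{-1/2}$ up to the order $\tau^{-1}$. Apart from a common constant
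factor, the remainder is $o(\tau^{-1})(1+|z|)^{12}e^{-Q(z)}$. The terms of order
$\tau^{-1/2}$ are odd in $z$, and their integral vanishes.

Let $\mathsf E$ be the expectation for the centred Gaussian distribution with
covariance $N$. Since $\int e^{-Q}dz=2\pi/\sqrt{\det P}$, we obtain the expansion
in the lemma with
\begin{align*}
\mathcal C_0={}&\rho\,\mathsf E\Bigl[h^{(4)}+\frac{(h^{(3)})^2}2
-\frac{(h^{(2)})^2-Q^2}{2d}+\frac{h^{(2)}-3Q}d\Bigr]\\
&+\mathsf E\Bigl[\frac12\rho_{ij}z_iz_j+\rho_iz_ih^{(3)}\Bigr]
-\frac{1-\rho^2}4\,\mathsf E|Pz|^2.
\end{align*}
The formula for Gaussian moments gives
\begin{gather*}
\mathsf EQ=1,\qquad\mathsf Eh^{(2)}=\frac{\tr N}{2d}-1,\qquad
\mathsf E|Pz|^2=\tr P=\frac2d-2H,\\
\mathsf E[(h^{(2)})^2-Q^2]=\mathsf E\Bigl[\frac{|z|^4}{4d^2}-\frac{|z|^2Q}d\Bigr]
=\frac{(\tr N)^2+2\tr(N^2)}{4d^2}-\frac{2\tr N}d,\\
\mathsf Eh^{(4)}=\frac18h_{ijkl}N_{ij}N_{kl},\qquad
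\mathsf E[z_ih^{(3)}]=\frac12N_{ij}h_{jkl}N_{kl},\\
\mathsf E[(h^{(3)})^2]=h_{ijk}h_{lmn}\Bigl(\frac14N_{ij}N_{kl}N_{mn}
+\frac16N_{il}N_{jm}N_{kn}\Bigr).
\end{gather*}
Hence the first expectation in $\mathcal C_0$ equals $\Theta-2/d$, and the other
two give the remaining terms of the lemma. \qed

\end{document}
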